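\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Wb}{\overline{W}}

\title[Singularity and recurrence for the hierarchical $H^{2|2}$ model]{Singular Scaling Limit and Recurrence for the $H^{2|2}$ Model on the Critical Hierarchical Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Wang and Zeng constructed a continuous space scaling limit of the $H^{2|2}$-model on the Dyson hierarchical lattice of spectral dimension two. They showed that this random measure is singular if the Vertex Reinforced Jump Process is recurrent, and has an absolutely continuous part with positive density if the process is transient.

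We give a short proof of a stronger statement: at every inverse temperature, the measure is singular and the process is recurrent. This contains their theorem and confirms their conjecture. The only result about the model that we use without proof is the theorem of Sabot and Tarr\`es on finite graphs.
\end{abstract}

\maketitle

\section{Introduction}
The $H^{2|2}$-model was proposed by Zirnbauer~\cite{Zir91} as a simplified field theory of Anderson localization, and its effective field was analyzed by Disertori, Spencer and Zirnbauer~\cite{DSZ10}. Sabot and Tarr\`es~\cite{ST15} found that the same field describes the limiting local times of the Vertex Reinforced Jump Process (VRJP). One can therefore study the field through the process, and the process through the field. We do both in this note.

We work on the \emph{Dyson hierarchical lattice} $\X=\{1,2,\dots\}$. The distance $d_\X(i,j)$ is the least $n\geq0$ for which $i$ and $j$ lie in a common block $(k2^n,(k+1)2^n]$ with $k$ an integer. Distinct vertices interact with weight $\Wb(2\rho)^{-d_\X(i,j)}$, where $\Wb>0$ is the inverse temperature. We consider only the critical value $\rho=2$, which gives spectral dimension two:
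\begin{equation}\label{eq:weights}
    W_{ij}=\Wb\,4^{-d_\X(i,j)}\qquad(i\neq j).
\end{equation}

Let $\psi^{(n)}=e^{u^{(n)}}$ be the exponential of the effective field on $\Lambda_n=\{1,\dots,2^n\}$ with wired boundary. In the \emph{fine-graining coupling} of Huang, Wang and Zeng~\cite{HWZ25}, these fields are realized together so that
\begin{equation}\label{eq:average}
    \psi^{(n)}_i=\tfrac12\bigl(\psi^{(n+1)}_{2i-1}+\psi^{(n+1)}_{2i}\bigr)\qquad(n\geq0,\ i\in\Lambda_n).
\end{equation}
Let $\varphi_n$ be the step function on $[0,1]$ equal to $\psi^{(n)}_i$ on $[\frac{i-1}{2^n},\frac{i}{2^n})$, the last interval being closed, and put $\m_n(dx)=\varphi_n(x)\,dx$.

\begin{theo}\label{th:main}
For every $\Wb>0$, the coupling~\eqref{eq:average} exists, is unique in law, and the following hold.
\begin{enumerate}
\item[(i)] Almost surely, $\m_n$ converges weakly to a non-zero finite measure $\m_\infty$ on $[0,1]$.
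\item[(ii)] Almost surely, $\m_\infty$ is singular with respect to the Lebesgue measure.
\item[(iii)] From any starting point, the VRJP on $\X$ almost surely visits every vertex infinitely often.
\end{enumerate}
\end{theo}

The main theorem of~\cite{HWZ25} consists of (i) and two implications: recurrence of the VRJP makes $\m_\infty$ singular, and transience gives $\m_\infty$ an absolutely continuous part with everywhere positive density. The first implication follows from (ii). The second follows from (iii), which shows that its hypothesis is never met. The recurrence/transience dichotomy and the equivalence of singularity with recurrence follow as well. Statement (iii) was conjectured in~\cite{HWZ25}. Wang and Zeng~\cite{WZ25} proved it for small $\Wb$ by the fractional moment method, and left the case of large $\Wb$ open.

The proof rests on one observation. For fixed $x$, the sequence $\varphi_n(x)$ is a positive martingale, and \emph{the law of the ratio $\varphi_{n+1}(x)/\varphi_n(x)$ does not depend on $n$}. These ratios cannot tend to $1$, so the martingale tends to $0$. Singularity and recurrence both follow quickly. We need none of the Green matrix identities, the exponential martingale or the ergodic theory of~\cite{HWZ25}, nor the infinite volume theory of Sabot and Zeng~\cite{SZ19} on which that paper builds.

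Section~\ref{sec:general} recalls the Sabot--Tarr\`es theorem and draws three consequences of it on general finite graphs. Section~\ref{sec:hier} builds the coupling on the hierarchical lattice and proves the observation about ratios. Section~\ref{sec:limit} proves statements (i)--(iii).

\section{The $H^{2|2}$-model and its coarse-graining on finite graphs}\label{sec:general}

\subsection{Definition of the $H^{2|2}$-model and its VRJP representation}
Consider a finite connected graph on $V\cup\{\delta\}$ with weights $W_{ij}=W_{ji}\geq0$ and $W_{ii}=0$. The effective field of the $H^{2|2}$-model pinned at $\delta$ has $u_\delta=0$ and law
\begin{equation}\label{eq:mu}
    \mu^W(du)=e^{-\sum_{i\in V}u_i-\sum_{\{i,j\}}W_{ij}(\cosh(u_i-u_j)-1)}\sqrt{D(W,u)}\,\prod_{i\in V}\frac{du_i}{\sqrt{2\pi}}.
\end{equation}
Here $\{i,j\}$ runs over the edges, including those at $\delta$, and $D(W,u)=\sum_T\prod_{\{i,j\}\in T}W_{ij}e^{u_i+u_j}$ is a sum over spanning trees. We write $\psi_i=e^{u_i}$ and also regard $\mu^W$ as the law of $\psi$.

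The VRJP is the process $Y$ which, given its past, jumps at time $t$ from its position $i$ to $j$ at rate $W_{ij}L_j(t)$, where $L_j(t)=1+\int_0^t\mathbf 1_{\{Y_s=j\}}\,ds$.

\begin{theo}[{Sabot and Tarr\`es~\cite[Theorem~2]{ST15}}]\label{th:ST}
Let $Y$ start from $o\in V\cup\{\delta\}$.
\begin{enumerate}
\item[(a)] The limits $\psi_i=\lim_{t\to\infty}L_i(t)/L_\delta(t)$ exist almost surely, and $\psi$ has law $\psi_o\,\mu^W(d\psi)$.
\item[(b)] Let $C(t)=\sum_i(L_i(t)^2-1)$ and $Z_s=Y_{C^{-1}(s)}$. Given $\psi$, the process $Z$ is a Markov jump process started from $o$, with rate $\frac12W_{ij}\psi_j/\psi_i$ from $i$ to $j$.
\end{enumerate}
\end{theo}

In~\cite{ST15} the field is normalized to have sum zero; subtracting its value at $\delta$ gives the form above. By (a), $\mu^W$ is a probability measure under which every $\psi_o$ has mean $1$.

\subsection{The random potential}
For $i\in V$, set $\beta_i=\frac12\sum_jW_{ij}\psi_j/\psi_i$. The following formula is due to Sabot, Tarr\`es and Zeng~\cite{STZ17}. We recall its proof by a shift of the field; see also~\cite{DMR17}.

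\begin{lemm}\label{le:laplace}
Let $\lambda\in[0,\infty)^V$, $\theta_i=\sqrt{1+\lambda_i}$ and $\theta_\delta=1$. Under $\mu^W$,
\begin{equation*}
    \E\bigl[e^{-\langle\lambda,\beta\rangle}\bigr]=e^{-\sum_{\{i,j\}}W_{ij}(\theta_i\theta_j-1)}\prod_{i\in V}\theta_i^{-1}.
\end{equation*}
\end{lemm}

\begin{proof}
Put $W'_{ij}=\theta_i\theta_jW_{ij}$ and $u'_i=u_i-\log\theta_i$. Then $D(W',u')=D(W,u)$ and
\begin{equation*}
    \sum_{\{i,j\}}W'_{ij}\cosh(u'_i-u'_j)=\sum_{\{i,j\}}W_{ij}\cosh(u_i-u_j)+\langle\lambda,\beta\rangle.
\end{equation*}
Hence $\mu^{W'}(du')=e^{\sum_{\{i,j\}}W_{ij}(\theta_i\theta_j-1)}\bigl(\prod_i\theta_i\bigr)e^{-\langle\lambda,\beta\rangle}\mu^W(du)$, and the left side has total mass $1$.
\end{proof}

\subsection{Coarse-graining procedure}
Disertori, Merkl and Rolles~\cite[Corollary~2.3]{DMR22} proved the next lemma for hierarchical weights using supersymmetry, and~\cite{HWZ25} treats general graphs using Green matrices. We read it off from the jump rates. The idea of renormalizing the process itself is not new: \cite{DMR22} attributes it to informal computations of Abdesselam, Brydges, Helmuth, Lupu, Sabot, Swan and Zeng.

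\begin{lemm}\label{le:coarse}
Partition $V\cup\{\delta\}$ into blocks, one of which is $\{\delta\}$. Assume that for any two distinct blocks $A,B$, the weight $W_{ij}$ is the same for all $i\in A$, $j\in B$, and put $W'_{AB}=|A|\,|B|\,W_{ij}$. If $\psi$ has law $\mu^W$, then its block averages $\psi'_B=|B|^{-1}\sum_{j\in B}\psi_j$ have law $\mu^{W'}$.
\end{lemm}

\begin{proof}
Start $Y$ from $\delta$ and put $L'_B=|B|^{-1}\sum_{j\in B}L_j$. Measure time by a new clock, which runs at speed $1/|A|$ while $Y$ is in the block $A$. On this clock, $L'_B$ is one plus the time spent in $B$, and the rate of jumping from any $i\in A$ into a block $B\neq A$ is
\begin{equation*}
    |A|\sum_{j\in B}W_{ij}L_j=W'_{AB}L'_B.
\end{equation*}
So the block containing $Y$ performs a VRJP with weights $W'$. Apply Theorem~\ref{th:ST}(a) to both processes, noting that $L'_B/L_\delta\to\psi'_B$.
\end{proof}

\subsection{A local time estimate}
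The next lemma turns smallness of the field into a large local time. As in~\cite{WZ25}, we bound an effective conductance by the total conductance at $\delta$.

\begin{lemm}\label{le:escape}
Let $Y$ start from $o\in V$, and let $\tau$ be the hitting time of $\delta$. For all $s>0$,
\begin{equation*}
    \P\bigl[L_o(\tau)\leq s\bigr]\leq\int\min\bigl(\psi_o,\,s\sqrt q\,\bigr)\,\mu^W(d\psi),\qquad\text{where } q=\tfrac12\sum_{j\in V}W_{\delta j}\psi_j.
\end{equation*}
\end{lemm}

\begin{proof}
Condition on $\psi$. The time that $Z$ spends at $o$ before hitting $\delta$ is $L_o(\tau)^2-1$. It is exponentially distributed, and its parameter $r$ is the rate at which $Z$ starts excursions from $o$ that visit $\delta$. Let $r'$ be the rate of excursions from $\delta$ that visit $o$. Then $r'\leq q$, because $q$ is the total jump rate at $\delta$. Since $Z$ is reversible with respect to $(\psi_i^2)_i$, reversing the paths from $o$ to $\delta$ gives $\psi_o^2\,r=\psi_\delta^2\,r'=r'$. Therefore
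\begin{equation*}
    \P\bigl[L_o(\tau)\leq s\,\big|\,\psi\bigr]\leq\min\bigl(1,\,s^2q/\psi_o^2\bigr)\leq\min\bigl(1,\,s\sqrt q/\psi_o\bigr).
\end{equation*}
Integrate against the law $\psi_o\,\mu^W(d\psi)$ of $\psi$.
\end{proof}

\section{The $H^{2|2}$-model on the Dyson hierarchical lattice}\label{sec:hier}

\subsection{Definition of the hierarchical model}
Each vertex of $\X$ has $2^{d-1}$ vertices at distance $d\geq1$, so its total weight is $\Wb/2$. The wired graph $\widetilde\Lambda_n=\Lambda_n\cup\{\delta\}$ has the weights~\eqref{eq:weights} inside $\Lambda_n$, and
\begin{equation}\label{eq:wired}
    W_{i\delta}=\sum_{j\in\X\setminus\Lambda_n}W_{ij}=\Wb\,2^{-n-1}\qquad(i\in\Lambda_n).
\end{equation}
Let $\mu_n$ be the law~\eqref{eq:mu} on $\widetilde\Lambda_n$. We call $2i-1$ and $2i$ \emph{siblings}. Two siblings are joined by the weight $w=\Wb/4$, and they have equal weights to every other vertex.

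\subsection{Fine-graining coupling}
Apply Lemma~\ref{le:coarse} to $\widetilde\Lambda_{n+1}$, with the sibling pairs as blocks. Merging the pairs lowers distances by one, multiplies the weights between pairs by $4$, and doubles the weights to $\delta$. By~\eqref{eq:weights} and~\eqref{eq:wired}, the resulting weighted graph is $\widetilde\Lambda_n$. Thus averaging over siblings maps $\mu_{n+1}$ to $\mu_n$, and Kolmogorov's extension theorem provides the following object.

\begin{defi}
The \emph{fine-graining coupling} is a sequence $(\psi^{(n)})_{n\geq0}$ satisfying~\eqref{eq:average} in which $\psi^{(n)}$ has law $\mu_n$ for each $n$.
\end{defi}

Its law is unique, because $\psi^{(n)}$ determines $\psi^{(0)},\dots,\psi^{(n-1)}$. In particular, it has the law of the sequence denoted by $(e^{\widetilde u^{(n)}})_{n\geq0}$ in~\cite[Section~3]{HWZ25}, which has the same two defining properties.

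Exchanging two siblings preserves $\mu_{n+1}$ and leaves $\psi^{(n)}$ unchanged. Hence $\psi^{(n+1)}_{2i-1}$ and $\psi^{(n+1)}_{2i}$ have the same conditional mean given $\psi^{(n)}$, and by~\eqref{eq:average} this mean is $\psi^{(n)}_i$. So for each $x\in[0,1]$, the sequence $(\varphi_n(x))_{n\geq0}$ is a positive martingale.

\subsection{The ratio of two siblings}

\begin{lemm}\label{le:ratio}
Let $n\geq1$ and let $k,l\in\Lambda_n$ be siblings. Under $\mu_n$, the law of $\psi_l/\psi_k$ has no atoms and does not depend on $n$ or $k$.
\end{lemm}

\begin{proof}
By the definition of $\beta$,
\begin{equation*}
    (2\beta_k+w)\,\psi_k=w(\psi_k+\psi_l)+\sum_{j\neq k,l}W_{kj}\psi_j.
\end{equation*}
The right side is symmetric in $k$ and $l$, so
\begin{equation*}
    \frac{\psi_l}{\psi_k}=\frac{2\beta_k+w}{2\beta_l+w}.
\end{equation*}
In $\widetilde\Lambda_n$ we have $\sum_{j\neq k,l}W_{kj}=\Wb/2-w=w$, and likewise for $l$. Lemma~\ref{le:laplace} then gives
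\begin{equation*}
    \E\bigl[e^{-\lambda_k\beta_k-\lambda_l\beta_l}\bigr]=(\theta_k\theta_l)^{-1}e^{-w(\theta_k\theta_l+\theta_k+\theta_l-3)}.
\end{equation*}
So the law of $(\beta_k,\beta_l)$, and with it that of $\psi_l/\psi_k$, does not depend on $n$ or $k$. The ratio has no atoms because $\mu_n$ has a density.
\end{proof}

\section{Continuous space scaling limit and recurrence}\label{sec:limit}

\subsection{Construction of the limiting measure}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
By~\eqref{eq:average}, every dyadic interval $I$ of length $2^{-n}$ satisfies
\begin{equation}\label{eq:mass}
    \m_k(I)=\m_n(I)\qquad(k\geq n).
\end{equation}
In particular, every $\m_n$ has total mass $\varphi_0=\psi^{(0)}_1>0$. If $g$ is continuous on $[0,1]$ with modulus of continuity $\omega$, then~\eqref{eq:mass} gives $|\int g\,d\m_k-\int g\,d\m_n|\leq\omega(2^{-n})\,\varphi_0$ for $k\geq n$. So $\m_n$ converges weakly to a measure $\m_\infty$ of total mass $\varphi_0$.
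\end{proof}

By~\eqref{eq:mu} with $V=\{1\}$, this mass has the inverse Gaussian law $\mathrm{IG}(1,\Wb/2)$, as found in~\cite{HWZ25}.

\subsection{Vanishing of the martingale limit}
The following argument is familiar from product martingales and multiplicative cascades~\cite{KP76}. Our factors are not independent, but only their individual laws are needed.

\begin{prop}\label{pr:zero}
For each $x\in[0,1]$, almost surely $\varphi_n(x)\to0$.
\end{prop}

\begin{proof}
The positive martingale $\varphi_n(x)$ has an almost sure finite limit $\varphi_\infty(x)$. Let $k\in\Lambda_{n+1}$ index the dyadic interval containing $x$, and let $l$ be its sibling. By~\eqref{eq:average},
\begin{equation*}
    R_n:=\frac{\varphi_{n+1}(x)}{\varphi_n(x)}=\frac{2}{1+\psi^{(n+1)}_l/\psi^{(n+1)}_k}.
\end{equation*}
By Lemma~\ref{le:ratio}, all the $R_n$ have the same atomless law. On the event $\{\varphi_\infty(x)>0\}$ we have $R_n\to1$, so Fatou's lemma gives, for every $\varepsilon>0$,
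\begin{equation*}
    \P[\varphi_\infty(x)>0]\leq\liminf_{n\to\infty}\P\bigl[|R_n-1|<\varepsilon\bigr]=\P\bigl[|R_0-1|<\varepsilon\bigr].
\end{equation*}
The right side tends to $0$ with $\varepsilon$.
\end{proof}

\begin{rema}
The exceptional event must depend on $x$, and the vanishing statement in~\cite[Section~4.2]{HWZ25} should be read in this way. Indeed, always descending to the sibling with the larger value leads to a random point of $[0,1]$. By symmetry it is uniform, hence almost surely not dyadic, and at this point $\varphi_n\geq\varphi_0$ for all $n$.
\end{rema}

\subsection{Singularity of the limiting measure and recurrence of the VRJP}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
By Proposition~\ref{pr:zero} and Fubini's theorem, almost surely $\varphi_n\to0$ Lebesgue almost everywhere. Fix such a realization, and let $f$ be the density of the absolutely continuous part of $\m_\infty$. Let $I$ be the dyadic interval of length $2^{-n}$ containing $x$, and $I^\circ$ its interior. Weak convergence and~\eqref{eq:mass} give
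\begin{equation*}
    2^n\int_If(y)\,dy\leq2^n\,\m_\infty(I^\circ)\leq2^n\liminf_{k\to\infty}\m_k(I^\circ)=\varphi_n(x).
\end{equation*}
Letting $n\to\infty$, the Lebesgue differentiation theorem shows that $f=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
The VRJP $Y$ on $\X$ is defined for all times, since its total jump rate at time $t$ is at most $(1+t)\Wb/2$. The weighted graph $\X$ is vertex transitive, so we may start $Y$ from $1$.

Until $Y$ leaves $\Lambda_n$, we have $L_j=1$ for all $j\notin\Lambda_n$. By~\eqref{eq:wired}, up to that time $Y$ has the law of the VRJP on $\widetilde\Lambda_n$ run until it hits $\delta$. Apply Lemma~\ref{le:escape} on $\widetilde\Lambda_n$, realizing $\mu_n$ by the fine-graining coupling. Then $\psi^{(n)}_1=\varphi_n(0)$, while
\begin{equation*}
    q=\tfrac12\,\Wb\,2^{-n-1}\sum_{j\in\Lambda_n}\psi^{(n)}_j=\tfrac14\Wb\varphi_0
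\end{equation*}
does not depend on $n$. Since $L_1$ is non-decreasing, for all $s>0$ and all $n$,
\begin{equation*}
    \P\bigl[L_1(\infty)\leq s\bigr]\leq\E\Bigl[\min\Bigl(\varphi_n(0),\,\tfrac s2\sqrt{\Wb\varphi_0}\Bigr)\Bigr].
\end{equation*}
As $\E[\varphi_0]=1$, the right side tends to $0$ by Proposition~\ref{pr:zero} and dominated convergence. Hence $L_1(\infty)=\infty$ almost surely.

Finally, fix $j\neq1$ and $N\geq1$, and let $\sigma\leq\infty$ be the time of the $N$-th jump from $1$ to $j$. While $Y$ is at $1$, such jumps occur at rate $W_{1j}L_j\geq W_{1j}$. Optional stopping, applied to the compensated number of these jumps, gives $W_{1j}\,\E[L_1(\sigma)-1]\leq N$. Since $L_1(\infty)=\infty$, this forces $\sigma<\infty$ almost surely. So $Y$ jumps from $1$ to each other vertex infinitely often, and every vertex is visited infinitely often.
\end{proof}

\end{document}
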